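# A short proof of the moment bounds for the period of the continued fraction of $\sqrt d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Battistoni, Grenié and Molteni proved explicit estimates for the first two moments of Hickerson's function $g(d)$, which bounds the period of the continued fraction of $\sqrt d$. We give a short, self-contained proof of both estimates. For the second moment it gives the stronger bound $\sum_{d\le x}g(d)^2\le \frac{2\pi^2}{3}x^2$ for all $x\ge1$, with no secondary term.

## 1. Introduction

For a positive integer $d$, let $g(d)$ be the number of pairs $(m,q)$ of positive integers such that

$$
m<\sqrt d,\qquad |q-\sqrt d|<m,\qquad q\mid d-m^2 .
$$

We call these pairs *reduced for $d$*. Let $T(d)$ be the length of the period of the continued fraction of $\sqrt d$, with $T(d)=0$ when $d$ is a square. Hickerson [H] showed that $T(d)\le g(d)$. Throughout, $c_1=\frac43\log 2$.

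### Known results

The main theorem of Battistoni, Grenié and Molteni [BGM, Theorem 1] states that, for every $x>1$,

$$
\sum_{d\le x}g(d)=c_1x^{3/2}-2x-2\sqrt x+\theta\,(x+4\sqrt x)\quad\text{with }\theta=\theta(x)\in[0,1], \tag{1}
$$

$$
\sum_{d\le x}g(d)^2\le 11.9\,x^2+5\,x^{3/2}\log^2(4e^4x). \tag{2}
$$

They also sketch how to replace the right side of (2) by $8x^2+O(x^{3/2}\log^4x)$.

Korolev [K] then proved the asymptotic formula

$$
\sum_{d\le x}g(d)^2=c_0x^2+O_\varepsilon(x^{2-1/54+\varepsilon}),\qquad c_0\approx1.22 .
$$

This is the sharpest known result for large $x$. Its proof is much longer and uses the Bettin–Chandee bound for trilinear forms with Kloosterman fractions. Its error term is not explicit, so it does not give (2) for every $x$.

### What is new

We prove the following theorem directly from the definition of $g$.

**Theorem.** *For every real $x\ge1$,*

$$
-2x-\tfrac32\sqrt x\ \le\ \sum_{d\le x}g(d)-c_1x^{3/2}\ \le\ -x+2\sqrt x, \tag{3}
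$$

$$
\sum_{d\le x}g(d)^2\ \le\ \frac{2\pi^2}{3}\,x^2\ <\ 6.58\,x^2 . \tag{4}
$$

Statement (1) says exactly that the middle term of (3) lies between $-2x-2\sqrt x$ and $-x+2\sqrt x$. Hence (3) implies (1). The bound (4) implies (2), and also the improvement sketched in [BGM].

The main simplification is in the second moment. A symmetry lets us use only moduli $q<\sqrt d$. The least common multiple of two such moduli is less than $d$, so the sum over $d$ omits its first period. This omitted period pays for the incomplete last period, and no error term arises.

By comparison, the proof of (2) in [BGM] splits a count of sextuples into two terms. It then needs an exact count of a quadratic congruence at each prime power, three double integrals, several Euler products, an explicit divisor sum estimate and a separate parity argument for the second term. None of these is needed here.

For the first moment we fix $(m,q)$ and count the values of $d$, as in [BGM], and we meet the same harmonic sum. We then write the main term as a single integral. This replaces the three-part triple sum, the third-order Euler–Maclaurin formula and the polynomial computations that [BGM] leaves to the reader.

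We write $\tau$ for the number-of-divisors function, $\varphi$ for Euler's function, and $\{u\}=u-\lfloor u\rfloor$.

## 2. The second moment

Let $\rho_q(d)$ be the number of residues $y \bmod q$ with $y^2\equiv d\pmod q$. As a function of $d$ it has period $q$.

The first lemma rests on a classical symmetry of reduced indefinite forms [G, Art. 184].

**Lemma 1.** *For every $d\ge1$ we have $g(d)\le 2\sum_{q<\sqrt d}\rho_q(d)$.*

*Proof.* Let $(m,q)$ be reduced for $d$, and define the positive integer $k$ by

$$
qk=d-m^2=(\sqrt d-m)(\sqrt d+m).
$$

Since $q$ lies strictly between the two positive factors on the right, so does $k$. Thus $(m,q)\mapsto(m,k)$ is an involution on the reduced pairs. Since $qk<d$, at least one of $q,k$ is less than $\sqrt d$. So at least half of the reduced pairs have $q<\sqrt d$.

For a given $q$, we have $\sqrt d-q<m<\sqrt d$, so $m$ is determined by its residue modulo $q$. There are therefore at most $\rho_q(d)$ choices of $m$. ∎

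**Lemma 2.** *Let $q,r\ge1$ have greatest common divisor $D$ and least common multiple $L$. Then*

$$
\sum_{d\bmod L}\rho_q(d)\rho_r(d)\le L\,\tau(D).
$$

*Proof.* Fix $y\bmod q$ and $z\bmod r$. By the Chinese remainder theorem, the system $d\equiv y^2\pmod q$, $d\equiv z^2\pmod r$ has one solution $d \bmod L$ if $y^2\equiv z^2\pmod D$, and none otherwise. So the sum equals

$$
\frac qD\cdot\frac rD\cdot R=\frac LD\,R,\qquad\text{where } R=\#\{(y,z)\in(\mathbb Z/D\mathbb Z)^2: y^2=z^2\}.
$$

Put $y=z+h$, so that the equation becomes $h(2z+h)\equiv0\pmod D$. For each $e\mid D$ there are $\varphi(e)$ residues $h\bmod D$ of additive order $e$. For such an $h$ the congruence says that $2z\equiv-h\pmod e$, which has at most $\gcd(2,e)\,D/e$ solutions $z\bmod D$. Since $\varphi(e)\gcd(2,e)\le e$, each divisor $e$ contributes at most $D$ to $R$. Hence $R\le D\,\tau(D)$. ∎

(The number $R$ also appears in [BGM] and [K], where it is evaluated exactly.)

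**Proof of (4).** Square the inequality of Lemma 1 and sum over $d$:

$$
\sum_{d\le x}g(d)^2\le4\sum_{q,r\le\sqrt x}\ \ \sum_{\max(q,r)^2<d\le x}\rho_q(d)\rho_r(d).
$$

Fix $q$ and $r$, and let $L$ be their least common multiple. Since $L\le qr\le\max(q,r)^2$, every $d$ in the inner sum satisfies

$$
L<d\le x<L+\lfloor x/L\rfloor L .
$$

The range of $d$ is therefore covered by $\lfloor x/L\rfloor$ complete periods of length $L$. By Lemma 2, the inner sum is at most $x\,\tau(\gcd(q,r))$. Counting the pairs $(q,r)$ that have a given common divisor $e$, we obtain

$$
\sum_{d\le x}g(d)^2\le4x\sum_{q,r\le\sqrt x}\tau(\gcd(q,r))
=4x\sum_{e\ge1}\Big\lfloor\frac{\sqrt x}{e}\Big\rfloor^2
\le4x^2\sum_{e\ge1}\frac1{e^2}=\frac{2\pi^2}{3}x^2 .
$$

This proves (4). ∎

## 3. The first moment

Put $S=\sum_{d\le x}g(d)$, $t=\sqrt x$ and $N=\lfloor t\rfloor$. For a pair $(m,q)$ of positive integers, put

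$$
a=\max(m,\,q-m),\qquad b=m+q .
$$

By definition, $(m,q)$ is reduced for $d$ if and only if

$$
a^2<d<b^2\qquad\text{and}\qquad d\equiv m^2\pmod q .
$$

Both endpoints $a^2$ and $b^2$ are themselves congruent to $m^2$ modulo $q$.

For each integer $n\ge0$, let

$$
P_n=\{(m,q): a\le n<b\}=\{(m,q): 1\le m\le n,\ \ n-m<q\le n+m\}.
$$

This set has $\sum_{m\le n}2m=n(n+1)$ elements.

**Step 1: replace counts by lengths.** Let $\ell=\ell(m,q)$ be the length of $(a^2,b^2)\cap(0,x]$, and put

$$
M=\sum_{m,q}\frac{\ell(m,q)}q .
$$

Because $a^2\equiv b^2\equiv m^2 \pmod q$, the contribution of $(m,q)$ to $S$ is

- $\ell/q-1$ for the $N(N-1)/2$ pairs with $b\le N$;
- $\lfloor\ell/q\rfloor$ for the $N(N+1)$ pairs in $P_N$;
- $\ell/q=0$ for the remaining pairs, which have $a>N$.

Hence

$$
\tfrac12N(N-1)\le M-S\le\tfrac12N(N-1)+N(N+1)=\tfrac12(3N^2+N).
$$

We have $N\le t$ and $N(N-1)\ge(t-1)(t-2)>x-3t$. Therefore

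$$
\tfrac12x-\tfrac32t\ \le\ M-S\ \le\ \tfrac32x+\tfrac12t . \tag{5}
$$

**Step 2: write $M$ as an integral.** The length $\ell$ is the integral of $2u$ over those $u\in[0,t]$ with $a\le u<b$. Since $a$ and $b$ are integers, this condition means that $(m,q)\in P_{\lfloor u\rfloor}$. Thus

$$
M=\int_0^t2u\,w_{\lfloor u\rfloor}\,du,\qquad\text{where } w_n=\sum_{(m,q)\in P_n}\frac1q . \tag{6}
$$

In $P_n$, a value $q\le n$ occurs $q$ times, namely for $n-q<m\le n$. A value $q$ with $n<q\le 2n$ occurs $2n+1-q$ times, namely for $q-n\le m\le n$. So

$$
w_n=n+\sum_{n<q\le2n}\frac{2n+1-q}{q}=(2n+1)\sum_{n<q\le2n}\frac1q .
$$

For the last sum we use the familiar identity

$$
\sum_{n<q\le2n}\frac1q=\sum_{j=1}^{2n}\frac{(-1)^{j-1}}j=\int_0^1\frac{1-v^{2n}}{1+v}\,dv=\log2-\int_0^1\frac{v^{2n}}{1+v}\,dv .
$$

On $[0,1]$ we have $\frac12\le\frac1{1+v}\le1-\frac v2$. Hence $2n+1$ times the last integral lies between $\frac12$ and $\frac12+\frac1{4(n+1)}$. For every $n\ge0$, this gives

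$$
w_n=(2n+1)\log2-\tfrac12-\eta_n,\qquad 0\le\eta_n\le\frac1{4(n+1)} . \tag{7}
$$

**Step 3: integrate.** Insert (7) into (6) and write $2\lfloor u\rfloor+1=2u+(1-2\{u\})$. This gives

$$
M=c_1t^3-\tfrac12t^2+J\log2-K,
$$

where

$$
J=\int_0^t2u\,(1-2\{u\})\,du,\qquad K=\int_0^t2u\,\eta_{\lfloor u\rfloor}\,du .
$$

By (7), the integrand of $K$ lies in $[0,\frac12]$, so $0\le K\le t/2$.

The function $1-2\{u\}$ has the continuous primitive $B(u)=\{u\}(1-\{u\})$, whose values lie in $[0,\frac14]$. Integration by parts gives $J=2tB(t)-2\int_0^tB(u)\,du$. This is a difference of two numbers in $[0,t/2]$, so $|J|\le t/2$.

Since $\log2<1$, it follows that

$$
-\tfrac12x-t\ \le\ M-c_1x^{3/2}\ \le\ -\tfrac12x+\tfrac12t . \tag{8}
$$

Combining (5) and (8), we get

$$
-2x-\tfrac32t\ \le\ S-c_1x^{3/2}\ \le\ -x+2t .
$$

This is (3), and the Theorem is proved. ∎

## 4. Consequence for the period

**Corollary.** *For all $x\ge1$ and $\alpha>0$,*

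$$
\sum_{d\le x}T(d)^2\le\frac{2\pi^2}{3}x^2,\qquad
\#\{d\in(x,2x]:T(d)>\alpha\sqrt d\}\le\frac{8\pi^2}{3}\cdot\frac{x}{\alpha^2}.
$$

*Proof.* The first bound follows from (4) and Hickerson's inequality $T(d)\le g(d)$. Each $d$ counted in the second bound contributes more than $\alpha^2x$ to $\sum_{d\le2x}T(d)^2$, and this sum is at most $\frac{8\pi^2}3x^2$. ∎

The constant $8\pi^2/3<26.4$ replaces the $47+o(1)$ of [BGM, Corollary 2] and holds for every $x\ge1$. As $x\to\infty$, Korolev's constant $3c_0+o(1)$ remains better.
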